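# Width Sum Rules for Charmed Baryon Decays to Decuplet Baryons at Every Order of SU(3) Breaking

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze the 48 decays ${\bf B}_c\to{\bf B}_DM$ of an anti-triplet charmed baryon into a decuplet baryon and an octet pseudoscalar meson. The sextet amplitude is taken as the leading term, and both $SU(3)_F$ breaking and the 15-plet operator are kept as corrections. We show that exactly 1, 10 and 27 amplitudes contribute through orders zero, one and two. We then find all linear width relations: 47 hold at leading order, 38 through first order, 13 through second order, and only 5 isospin relations beyond that. None depends on the choice between equal and physical masses. One relation with third-order corrections contains only Cabibbo allowed modes. The first-order relation among the four measured $\Lambda_c^+$ channels agrees with the BESIII and LHCb data, whose normalized rates differ by up to a factor of 2.7. Three $\Xi_c^0$ branching ratios are predicted relative to $\Xi_c^0\to\Omega^-K^+$ without a fit.

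## I. Introduction

Data on ${\bf B}_c\to{\bf B}_DM$ have improved considerably in recent years. BESIII has measured branching ratios and up-down asymmetries for $\Lambda_c^+\to\Sigma'\pi$, $\Sigma'^+\eta$ and $\Xi'^0K^+$ [1–4], where primes denote decuplet states. LHCb has isolated $\Delta^{++}K^-$ in both $\Lambda_c^+$ and $\Xi_c^+$ decays [5,6].

The flavor analysis of these modes goes back to Ref. [7]. Geng, Liu, Tsai and Yu [8] dropped the 15-plet operator on the basis of the Körner–Pati–Woo (KPW) argument [9], which leaves one amplitude per partial wave. They evaluated the rates in an equal-mass ($em$) and a physical-mass ($pm$) scheme. The two schemes differ by factors of up to four, and newer data give $\chi^2/d.o.f.>10$ in both [10].

Later work has gone in three directions.

- Symmetry breaking has been modeled in fits [10,11]. In the work closest to ours, Wang [12] tabulated the amplitudes with linear breaking under the KPW assumption.
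- The KPW assumption itself has been challenged [13].
- Sum rules that survive symmetry breaking have been constructed for amplitudes [14], and from $U$-spin for rates and decay parameters [15,16]. However, $U$-spin does not connect $\Delta^{++}K^-$, $\Sigma'^+\pi^0$ and $\Xi'^0K^+$, which are the measured channels.

In this work, we keep the most general symmetry breaking together with the 15-plet, and determine which predictions of Ref. [8] survive at each order. The first-order amplitudes extend those of Ref. [12]. To our knowledge, the second-order amplitudes and the complete classification of width relations are new. The spurion method, and the idea of cancelling successive orders in sums of rates, are taken from Refs. [7,14,15].

Sec. II derives the amplitudes and the width relations. Sec. III compares them with data, and Sec. IV concludes.

## II. Formalism

We follow the flavor conventions of Ref. [8]. The states $\Xi_c^0$, $\Xi_c^+$ and $\Lambda_c^+$ correspond to the vectors $b=e_1$, $-e_2$ and $e_3$. With $\sigma=\tan\theta_c$, the Hamiltonian tensors are

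$$H(6)_{ij}=2h_ih_j,\qquad H(15)^{ij}_k=(e_1^iw^j+w^ie_1^j)h_k,\qquad h=(0,1,-\sigma),\quad w=(0,\sigma,1).\tag{1}$$

The Cabibbo allowed (CA), singly suppressed (SCS) and doubly suppressed (DCS) modes carry $\sigma^0$, $\sigma^1$ and $\sigma^2$. We take isospin to be exact, neglect $V_{cb}^*V_{ub}$, and treat the decuplet as narrow.

Each decay has two complex helicity amplitudes $A=(A_+,A_-)$. We absorb the phase space into them, so that

$$\Gamma=|A_+|^2+|A_-|^2,\qquad \alpha=(|A_+|^2-|A_-|^2)/\Gamma.\tag{2}$$

We assume that $A$ can be expanded in the spurion $S={\rm diag}(0,0,1)$. An invariant with $n$ spurions is counted as order $n$ if it contains $H(6)$, and as order $n+1$ if it contains $H(15)$. Thus the KPW rule is used only as a suppression.

Let $W_n$ be the span of the invariants of order at most $n$. We write $A=\sum_nA^{(n)}$, where each helicity component of $A^{(n)}$ is an arbitrary element of $W_n$. No assumption is made about strong phases.

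The expansion includes $\eta$–$\eta'$ and $\Xi_c$–$\Xi_c'$ mixing, which are induced by $S$. It also includes the kinematics. The masses are eigenvalues of covariant functions of $S$, so multiplying $A$ by a smooth function of the masses gives another expansion of the same form. All relations below therefore hold to the stated order in both the $em$ and $pm$ schemes.

We first bound $\dim W_n$. Couple the Hamiltonian and the spurions to an irreducible representation $r=(p,q)$. The number $m_r$ of reduced amplitudes is the number of representations shared by

$$(0,1)\otimes(p,q)=(p,q+1)\oplus(p+1,q-1)\oplus(p-1,q)$$

and the final state $(3,0)\otimes(1,1)=(4,1)\oplus(2,2)\oplus(3,0)\oplus(1,1)$. Labels with a negative entry are omitted. The operators $H(6)$ and $H(15)$ create $(0,2)$ and $(2,1)$. One spurion supplies an octet, and two supply in addition a $(2,2)$. The required products are

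$$\begin{aligned}(0,2)\otimes(1,1)&=(1,3)\oplus(2,1)\oplus(0,2)\oplus(1,0),\\ (0,2)\otimes(2,2)&=(2,4)\oplus(3,2)\oplus(4,0)\oplus(1,3)\oplus(2,1)\oplus(0,2),\\ (2,1)\otimes(1,1)&=(3,2)\oplus(4,0)\oplus(1,3)\oplus2(2,1)\oplus(0,2)\oplus(1,0).\end{aligned}\tag{3}$$

Each occurrence of $r$ gives one flavor tensor. Since $S$ conserves isospin and hypercharge, a tensor has at most five components: $I=1$ (CA), $I=\frac12,\frac32$ (SCS) and $I=0,1$ (DCS). The representations $(1,0)$, $(0,2)$ and $(2,1)$ contain only one, three and four of these. This gives Table I.

**Table I.** Reduced amplitudes and upper bounds on the number of independent tensors.

| $r$ | (1,0) | (0,2) | (2,1) | (4,0) | (1,3) | (3,2) | (2,4) |
|---|---|---|---|---|---|---|---|
| $m_r$ | 1 | 1 | 3 | 2 | 1 | 2 | 0 |
| through order 1 | 1 | 2 | 2 | 0 | 1 | 0 | 0 |
| through order 2 | 1 | 3 | 4 | 2 | 3 | 2 | 1 |

Weighting each row by $m_r$, we obtain

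$$\dim W_0=1,\qquad\dim W_1\le10,\qquad\dim W_2\le27.\tag{4}$$

To saturate these bounds, we write invariants as polynomials. Let $x=(u,d,s)$ mark the quarks of ${\bf B}_D$, and let $y_qz_{q'}$ mark the meson $q\bar q'$. An amplitude is the coefficient of the corresponding monomial, multiplied by $1$, $1/\sqrt3$ or $1/\sqrt6$ for a baryon $qqq$, $qqq'$ or $uds$. For $\pi^0$ and $\eta$, the coefficients of $y_uz_u,y_dz_d,y_sz_s$ are combined with weights $(1,-1,0)/\sqrt2$ and $(1,1,-2)/\sqrt6$. Define

$$\begin{aligned}N&=x\cdot z,\qquad Z=(b\cdot z)\,u,\\ X&=\det(x,b,h)=X_\Lambda+X_++X_s+X_d,\\ Y&=\det(x,h,y)=Y_1+Y_2+Y_3+Y_4,\\ (Y_1,Y_2,Y_3,Y_4)&=(uy_s,\,-sy_u,\,\sigma uy_d,\,-\sigma dy_u).\end{aligned}\tag{5}$$

Here $X_\Lambda=-u$ for $\Lambda_c^+$, $X_+=\sigma u$ for $\Xi_c^+$, and $X_s=s$, $X_d=\sigma d$ for $\Xi_c^0$. Each term vanishes for the other initial states.

The polynomial $2NXY$ generates the overlap factors $f$ of Ref. [8]. There are 41 modes with $f\ne0$, for which we define

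$$R=A/f,\qquad\hat\Gamma=\Gamma/f^2=|R|^2.$$

The other seven modes will be called forbidden. At leading order all $R$ equal a common vector $a\neq0$.

Inserting $S$ projects one vector onto its third component. This makes one of the replacements

$$N\to sz_s;\qquad X\to X_\Lambda,\ X_s,\ X_++X_d;\qquad Y\to Y_1,\ Y_2,\ Y_3+Y_4.\tag{6}$$

A further sextet invariant with one spurion is $(b\cdot z)\,x_3\det(x,h,e_3)\,Y=ZsY$. For $H(15)$ we have

$$NX[u\,(w\cdot y)+(w\cdot x)y_u],\qquad NY[u\,(w\cdot b)+(w\cdot x)b_1],\qquad Z(s+\sigma d)Y.\tag{7}$$

After $NXY$ is added, the first two become $2NX(Y_1+Y_3)$ and $2N(X_s+X_d)Y$. Thus $H(15)$ supplies the additional replacements $Y\to Y_1+Y_3$ and $X\to X_s+X_d$, of which at most one can be used in any term.

It follows that $W_1$ contains

$$\tfrac12{\cal P}_1=a_BNXY+p\,sz_sXY+tNX_dY+NX[cY_1+(v+\kappa_1)Y_3+vY_4]+Z(gs+\sigma\kappa_3d)Y,\tag{8}$$

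where $a_B=a_\Lambda,a_+,a_0$ for $\Lambda_c^+,\Xi_c^+,\Xi_c^0$. The differences $a_B-a$ and the other seven parameters are of first order. Without $H(15)$, the quantities $\kappa_1$, $\kappa_3$ and $\kappa_2\equiv a_0+t-a_+$ vanish.

At second order we may make two replacements in different factors of $NXY$. We may also insert $S$ into the factor $Y$ or $b$ of $ZsY$ and $Z\sigma dY$. Hence $W_2$ contains

$$\begin{aligned}\tfrac12{\cal P}_2={}&\sum_{T,j}X_TY_j\,[\phi_{Tj}N+(\psi_T+\chi_j)sz_s]+Zs(\lambda_1Y_1+\lambda_2Y_2)\\&+Z\sigma d\,[\lambda_3Y_1+\lambda_4Y_2+\lambda_5(Y_3+Y_4)+\lambda_6b_3Y],\end{aligned}\tag{9}$$

with $T=\Lambda,+,s,d$. The only restriction is $\phi_{d3}-\phi_{d4}=\phi_{+3}-\phi_{+4}$, which prevents $H(15)$ from being used twice. We also set $\chi_2=0$ and $\phi_{d2}=\phi_{s4}$ to remove redundancies. This leaves 27 parameters. Expanding Eqs. (8) and (9) gives Table II.

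**Table II.** Amplitudes from Eqs. (8) and (9). Powers of $\sigma$ are omitted from $f$. For forbidden modes, both amplitude columns give $A$ itself, again without the power of $\sigma$.

| channel | $f^2$ | $R-a_B$ from ${\cal P}_1$ | $R$ from ${\cal P}_2$ |
|---|---|---|---|
| **$\Lambda_c^+$, CA** | | | |
| $\Delta^{++}K^-,\ \Delta^+\bar K^0$ | 4, 4/3 | $c$ | $\phi_{\Lambda1}$ |
| $\Sigma'^+\pi^0,\ \Sigma'^0\pi^+$ | 2/3, 2/3 | $0$ | $\phi_{\Lambda2}$ |
| $\Sigma'^+\eta$ | 2 | $\frac23(c+p-g)$ | $\frac13\phi_{\Lambda2}+\frac23(\phi_{\Lambda1}+\psi_\Lambda+\chi_1-\lambda_1)$ |
| $\Xi'^0K^+$ | 4/3 | $p-g$ | $\phi_{\Lambda2}+\psi_\Lambda-\lambda_2$ |
| **$\Lambda_c^+$, SCS** | | | |
| $\Delta^{++}\pi^-$ | 4 | $v+\kappa_1$ | $\phi_{\Lambda3}$ |
| $\Delta^0\pi^+$ | 4/3 | $v$ | $\phi_{\Lambda4}$ |
| $\Delta^+\pi^0$ | 8/3 | $v+\frac12\kappa_1$ | $\frac12(\phi_{\Lambda3}+\phi_{\Lambda4})$ |
| $\Sigma'^+K^0$ | 4/3 | $v+\kappa_1+p-g$ | $\phi_{\Lambda3}+\psi_\Lambda+\chi_3$ |
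| $\Sigma'^0K^+$ | 2/3 | $v+p-g-\kappa_3$ | $\phi_{\Lambda4}+\psi_\Lambda+\chi_4-\lambda_4-\lambda_6$ |
| $\Delta^+\eta$ | 0 | $-\frac{\sqrt2}3(\kappa_1+2\kappa_3)$ | $-\frac{\sqrt2}3(\phi_{\Lambda3}-\phi_{\Lambda4}+2\lambda_3+2\lambda_6)$ |
| **$\Lambda_c^+$, DCS** | | | |
| $\Delta^+K^0,\ \Delta^0K^+$ | 0, 0 | $\pm\frac2{\sqrt3}\kappa_3$ | $\pm\frac2{\sqrt3}(\lambda_5+\lambda_6)$ |
| **$\Xi_c^+$, CA** | | | |
| $\Sigma'^+\bar K^0$ | 0 | $-\frac2{\sqrt3}g$ | $-\frac2{\sqrt3}\lambda_1$ |
| $\Xi'^0\pi^+$ | 0 | $\frac2{\sqrt3}g$ | $\frac2{\sqrt3}\lambda_2$ |
| **$\Xi_c^+$, SCS** | | | |
| $\Delta^{++}K^-$ | 4 | $c$ | $\phi_{+1}$ |
| $\Delta^+\bar K^0$ | 4/3 | $c-\kappa_3$ | $\phi_{+1}-\lambda_3$ |
| $\Sigma'^+\pi^0$ | 2/3 | $-g$ | $\phi_{+2}$ |
| $\Sigma'^0\pi^+$ | 2/3 | $-g-\kappa_3$ | $\phi_{+2}-\lambda_4$ |
| $\Sigma'^+\eta$ | 2 | $\frac13(g+2c+2p)$ | $\frac13\phi_{+2}+\frac23(\phi_{+1}+\psi_++\chi_1)$ |
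| $\Xi'^0K^+$ | 4/3 | $p$ | $\phi_{+2}+\psi_+$ |
| **$\Xi_c^+$, DCS** | | | |
| $\Delta^{++}\pi^-$ | 4 | $v+\kappa_1$ | $\phi_{+3}$ |
| $\Delta^0\pi^+$ | 4/3 | $v-\kappa_3$ | $\phi_{+4}-\lambda_5$ |
| $\Delta^+\pi^0$ | 8/3 | $v+\frac12(\kappa_1-\kappa_3)$ | $\frac12(\phi_{+3}+\phi_{+4}-\lambda_5)$ |
| $\Sigma'^+K^0$ | 4/3 | $v+\kappa_1+p$ | $\phi_{+3}+\psi_++\chi_3$ |
| $\Sigma'^0K^+$ | 2/3 | $v+p$ | $\phi_{+4}+\psi_++\chi_4$ |
| $\Delta^+\eta$ | 0 | $\frac{\sqrt2}3(\kappa_1-\kappa_3)$ | $\frac{\sqrt2}3(\phi_{+3}-\phi_{+4}-\lambda_5)$ |
| **$\Xi_c^0$, CA** | | | |
| $\Sigma'^+K^-$ | 4/3 | $c+g$ | $\phi_{s1}+\lambda_1$ |
| $\Sigma'^0\bar K^0$ | 2/3 | $c$ | $\phi_{s1}$ |
| $\Xi'^0\pi^0$ | 2/3 | $g$ | $\phi_{s2}+\lambda_2$ |
| $\Xi'^-\pi^+$ | 4/3 | $0$ | $\phi_{s2}$ |
| $\Xi'^0\eta$ | 2 | $\frac13(g+2c+2p)$ | $\frac13(\phi_{s2}+\lambda_2)+\frac23(\phi_{s1}+\psi_s+\chi_1)$ |
| $\Omega^-K^+$ | 4 | $p$ | $\phi_{s2}+\psi_s$ |
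| **$\Xi_c^0$, SCS** | | | |
| $\Delta^+K^-$ | 4/3 | $t+c+\kappa_3$ | $\phi_{d1}+\lambda_3$ |
| $\Delta^0\bar K^0$ | 4/3 | $t+c$ | $\phi_{d1}$ |
| $\Sigma'^+\pi^-$ | 4/3 | $v+\kappa_1+g$ | $\phi_{s3}$ |
| $\Sigma'^-\pi^+$ | 16/3 | $\frac12(v+t)$ | $\phi_{s4}$ |
| $\Sigma'^0\pi^0$ | 3 | $\frac13(2v+t+g+\kappa_1+\kappa_3)$ | $\frac13(\phi_{s3}+2\phi_{s4}+\lambda_4)$ |
| $\Sigma'^0\eta$ | 1 | $t+\frac13(g+2c+2p-\kappa_1+\kappa_3)$ | $\frac13(2\phi_{s4}-\phi_{s3}+\lambda_4)+\frac23(\phi_{d1}+\psi_d+\chi_1)$ |
| $\Xi'^0K^0$ | 4/3 | $v+\kappa_1+p$ | $\phi_{s3}+\psi_s+\chi_3$ |
| $\Xi'^-K^+$ | 16/3 | $\frac12(v+t)+p$ | $\phi_{s4}+\frac12(\psi_s+\psi_d+\chi_4)$ |
| **$\Xi_c^0$, DCS** | | | |
| $\Delta^+\pi^-$ | 4/3 | $t+v+\kappa_1+\kappa_3$ | $\phi_{d3}+\lambda_5$ |
| $\Delta^-\pi^+$ | 4 | $t+v$ | $\phi_{d4}$ |
| $\Delta^0\pi^0$ | 8/3 | $t+v+\frac12(\kappa_1+\kappa_3)$ | $\frac12(\phi_{d3}+\phi_{d4}+\lambda_5)$ |
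| $\Sigma'^0K^0$ | 2/3 | $t+v+\kappa_1+p$ | $\phi_{d3}+\psi_d+\chi_3$ |
| $\Sigma'^-K^+$ | 4/3 | $t+v+p$ | $\phi_{d4}+\psi_d+\chi_4$ |
| $\Delta^0\eta$ | 0 | $\frac{\sqrt2}3(\kappa_1-\kappa_3)$ | $\frac{\sqrt2}3(\phi_{d3}-\phi_{d4}-\lambda_5)$ |

All parameters can be recovered from the modes with $f\neq0$. We mark the initial state by a subscript $\Lambda$, $+$ or $0$. For ${\cal P}_1$:

- $(\Sigma'^+\pi^0,\Delta^{++}K^-,\Delta^0\pi^+,\Delta^{++}\pi^-)_\Lambda$ give $a_\Lambda,c,v,\kappa_1$.
- $(\Xi'^-\pi^+,\Xi'^0\pi^0,\Omega^-K^+,\Delta^0\bar K^0,\Delta^+K^-)_0$ give $a_0,g,p,t,\kappa_3$.
- $(\Delta^{++}K^-)_+$ gives $a_+$.

For ${\cal P}_2$, thirteen of the $\phi_{Tj}$ stand alone in a row. The remaining parameters follow in this order:

- $(\Sigma'^+K^-,\Xi'^0\pi^0,\Delta^+K^-)_0$ and $(\Sigma'^0\pi^+)_+$ give $\lambda_1,\dots,\lambda_4$.
- $(\Xi'^0K^+)_\Lambda$, $(\Xi'^0K^+)_+$ and $(\Omega^-K^+)_0$ give $\psi_\Lambda,\psi_+,\psi_s$.
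- $(\Xi'^0\eta,\Xi'^0K^0,\Sigma'^0\eta,\Sigma'^-K^+)_0$ give $\chi_1,\chi_3,\psi_d,\chi_4$.
- $(\Sigma'^0K^+,\Delta^0\pi^+)_+$ and $(\Sigma'^0K^+)_\Lambda$ give $\phi_{+4},\lambda_5,\lambda_6$.

The bounds (4) are therefore attained, and Table II is complete. As a check, at $\kappa_i=0$ the first-order column reproduces Table II of Ref. [12]. The nine octet-meson amplitudes used there enter through only seven combinations.

We now classify the relations $\sum_ic_i\Gamma_i=0$ whose coefficients do not depend on the hadronic parameters. Put $\omega_i=c_if_i^2$. The left side has the expansion

$$\begin{aligned}&|a|^2\sum\omega_i\;+\;2{\rm Re}\,a^\dagger\sum\omega_iR_i^{(1)}\\&+\Big[2{\rm Re}\,a^\dagger\sum\omega_iR_i^{(2)}+\sum\omega_i|R_i^{(1)}|^2+\sum_{f_i=0}c_i|A_i^{(1)}|^2\Big]+\cdots.\end{aligned}\tag{10}$$

At leading order there are $48-1=47$ relations. Through first order, $\omega$ must annihilate $W_1$, while the coefficients of the forbidden widths are free. This gives $(41-10)+7=38$ relations. By Taylor expansion about $a$, the 31 relations among the modes with $f\ne0$ hold for any smooth function of $R$, including $\ln\hat\Gamma$ and $\alpha$.

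Through second order, $\omega$ must annihilate $W_2$, so it lies in a space of dimension $41-27=14$. Substitution of Table II shows that a basis is

$$\begin{aligned}
L_1&=(2\Delta^{++}K^-+2\Xi'^0K^+-\Sigma'^+\pi^0-3\Sigma'^+\eta)_\Lambda-(2\Sigma'^+K^-+2\Omega^-K^+-\Xi'^0\pi^0-3\Xi'^0\eta)_0,\\
L_2&=(\Sigma'^+K^0-\Delta^{++}\pi^--\Xi'^0K^++\Sigma'^+\pi^0)_\Lambda-(\Xi'^0K^0-\Sigma'^+\pi^--\Omega^-K^++\Xi'^0\pi^0)_0,\\
L_3&=(\Delta^-\pi^+-2\Sigma'^-\pi^++\Xi'^-\pi^+-\Sigma'^-K^++2\Xi'^-K^+-\Omega^-K^+)_0,\\
L_4&=(2\Delta^{++}K^-+2\Xi'^0K^+-\Sigma'^+\pi^0-3\Sigma'^+\eta)_+\\&\quad-(2\Sigma'^0\bar K^0+2\Omega^-K^+-2\Xi'^-\pi^++\Xi'^0\pi^0-3\Xi'^0\eta)_0,\\
L_5&=(\Xi'^0K^0-\Sigma'^+\pi^--\Omega^-K^++\Xi'^-\pi^+)_0-(\Sigma'^+K^0-\Delta^{++}\pi^--\Xi'^0K^++\Sigma'^+\pi^0)_+,\\
L_6&=(\Delta^{++}\pi^-+\Delta^0\pi^+-2\Delta^+\pi^0)_\Lambda,\\
L_7&=(\Delta^{++}\pi^-+\Delta^0\pi^+-2\Delta^+\pi^0)_+,\\
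L_8&=(\Delta^+\pi^-+\Delta^-\pi^+-2\Delta^0\pi^0)_0,\\
L_9&=(\Delta^+\pi^--\Delta^-\pi^+)_0-(\Delta^{++}\pi^--\Delta^0\pi^+)_+,\\
L_{10}&=(\Delta^+K^--\Delta^0\bar K^0)_0-(\Delta^{++}K^--\Delta^+\bar K^0)_+,\\
L_{11}&=(\Sigma'^0K^0-\Sigma'^-K^+)_0-(\Sigma'^+K^0-\Sigma'^0K^+)_+,\\
L_{12}&=(3\Sigma'^0\pi^0-\Sigma'^+\pi^--2\Sigma'^-\pi^+)_0-(\Sigma'^+\pi^0-\Sigma'^0\pi^+)_+,\\
L_{13}&=(\Delta^{++}K^--\Delta^+\bar K^0)_\Lambda,\qquad L_{14}=(\Sigma'^+\pi^0-\Sigma'^0\pi^+)_\Lambda.
\end{aligned}\tag{11}$$

Here $L_k[O]$ means that each channel is replaced by its value of $O$.

The quadratic terms $Q_k=L_k[\,|R^{(1)}|^2]$ must also cancel. Abbreviating ${\rm Re}\,k^\dagger l$ by $kl$, we find from the first-order column

$$\begin{gathered}Q_1=Q_2=Q_3=Q_{13}=Q_{14}=0,\qquad Q_4=-2g^2,\\ Q_5=-2g(v+\kappa_1+g+a_0-a_+),\qquad Q_6=\tfrac12\kappa_1^2,\qquad Q_7=Q_8=\tfrac12(\kappa_1+\kappa_3)^2,\\ Q_9=2(\kappa_1+\kappa_3)(\kappa_2+\kappa_3),\qquad Q_{10}=2\kappa_3(\kappa_2+\kappa_3),\qquad Q_{11}=2\kappa_1\kappa_2.\end{gathered}\tag{12}$$

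The form $Q_{12}$ contains $v^2$ with coefficient $-1/6$.

The seven forbidden widths span exactly the four forms $g^2$, $\kappa_1^2$, $\kappa_1\kappa_3$ and $\kappa_3^2$. All other terms must cancel among the $Q_k$. The $v^2$ term excludes $L_{12}$, and the $gv$ term then excludes $L_5$. The $\kappa_1\kappa_2$ and $\kappa_2\kappa_3$ terms force $L_9,L_{10},L_{11}$ into the combination $L_9-L_{10}-L_{11}$. Ten combinations remain. With the $7-4=3$ relations among forbidden widths alone, there are exactly 13 relations.

Five of them are

$$\begin{gathered}L_{13}[\hat\Gamma]=L_{14}[\hat\Gamma]=0,\qquad L_7[\hat\Gamma]=L_8[\hat\Gamma],\\ \Gamma(\Delta^+K^0)_\Lambda=\Gamma(\Delta^0K^+)_\Lambda,\qquad\Gamma(\Delta^+\eta)_+=\Gamma(\Delta^0\eta)_0.\end{gathered}\tag{13}$$

The corresponding sets of channels have 1, 1, 3, 1 and 1 isospin amplitudes. Table II already contains that many independent entries in each set, so Eq. (13) holds to all orders.

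The other eight have **corrections starting at third order**:

$$L_1[\hat\Gamma]=L_2[\hat\Gamma]=L_3[\hat\Gamma]=0,\qquad L_4[\hat\Gamma]=-\tfrac32\Gamma(\Xi'^0\pi^+)_+,\tag{14}$$

$$\Gamma(\Sigma'^+\bar K^0)_+=\Gamma(\Xi'^0\pi^+)_+,\tag{15}$$

$$\begin{gathered}L_6[\hat\Gamma]=\tfrac16(F_1+2F_2)-F_3,\qquad L_7[\hat\Gamma]=\tfrac16(2F_1+F_2)-F_3,\\ (L_9-L_{10}-L_{11})[\hat\Gamma]=\tfrac13(F_1-F_2)-F_3,\end{gathered}\tag{16}$$

where

$$F_1=\frac{9\,\Gamma(\Delta^+\eta)_\Lambda}{2\sigma^2},\qquad F_2=\frac{9\,\Gamma(\Delta^+\eta)_+}{2\sigma^4},\qquad F_3=\frac{3\,\Gamma(\Delta^+K^0)_\Lambda}{4\sigma^4}.$$

The amplitude form of Eq. (15) was noted in Ref. [12]. The combination $L_3$ involves only $U$-spin partners and is of the type studied in Refs. [14–16]. Since $Q_{1,2,3}=0$, the first three relations in Eq. (14) also hold for $\alpha$ with third-order corrections.

Finally, no combination of Eqs. (14)–(16) survives at third order. The space $W_3$ contains

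$$sz_sX_\Lambda Y_1,\qquad sz_sX_\Lambda Y_3,\qquad sz_sX_dY_2,\qquad sz_sX_+Y_1.$$

Each feeds a single channel, namely $(\Sigma'^+\eta)_\Lambda$, $(\Sigma'^+K^0)_\Lambda$, $(\Xi'^-K^+)_0$ and $(\Sigma'^+\eta)_+$. These channels occur only in $L_1$, $L_2$, $L_3$ and $L_4$, respectively. Interference with $a$ thus removes all of Eq. (14).

Give the remaining four relations the weights $\mu_1,\dots,\mu_4$, in the order written. Consider the third-order interference of $A^{(1)}$ with one parameter of $A^{(2)}$ at a time:

- The $g\lambda_1$ term requires $\mu_1=0$.
- The $\kappa_3\phi_{d1}$ term requires $\mu_4=0$.
- The $\lambda_3$ term then requires $\mu_2+2\mu_3=0$.
- The $\lambda_6$ term then requires $\mu_2+\mu_3=0$.

All weights vanish. The numbers of independent linear width relations are therefore

$$47,\quad38,\quad13,\quad5\qquad\text{through order}\quad0,\quad1,\quad2,\quad n\ge3.\tag{17}$$

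## III. Numerical Results

Table III lists the inputs. The $\Sigma'\pi$ entry is the isospin average of the data in Ref. [1], as given in Ref. [13]. The $\Delta^{++}K^-$ branching ratio is the world average quoted in Ref. [13]. The sign of its asymmetry follows Ref. [10] and is discussed below.

**Table III.** Data for the CA decays of $\Lambda_c^+$.

| channel | $10^3{\cal B}$ | $10^3{\cal B}/f^2$ | $\alpha$ |
|---|---|---|---|
| $\Delta^{++}K^-$ [5] | $18.0\pm0.8$ | $4.5\pm0.2$ | $-0.55\pm0.04$ |
| $\Sigma'^+\pi^0$ [1] | $6.10\pm0.66$ | $9.2\pm1.0$ | $-0.87\pm0.07$ |
| $\Sigma'^+\eta$ [2] | $6.78\pm0.76$ | $3.4\pm0.4$ | $-0.61\pm0.16$ |
| $\Xi'^0K^+$ [3,4] | $5.99\pm1.09$ | $4.5\pm0.8$ | $-1.00\pm0.34$ |

In the symmetry limit, the third column would be constant. Through first order, each bracket of $L_1$ vanishes separately, which gives a relation of the Gell-Mann–Okubo form,

$${\cal B}(\Delta^{++}K^-)+3{\cal B}(\Xi'^0K^+)=3{\cal B}(\Sigma'^+\pi^0)+3{\cal B}(\Sigma'^+\eta).\tag{18}$$

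With uncorrelated errors, the two sides are $(36.0\pm3.4)\times10^{-3}$ and $(38.6\pm3.0)\times10^{-3}$.

The logarithmic form of the same relation states that

$$\left[\frac{\hat\Gamma^2(\Delta^{++}K^-)\,\hat\Gamma^2(\Xi'^0K^+)}{\hat\Gamma(\Sigma'^+\pi^0)\,\hat\Gamma^3(\Sigma'^+\eta)}\right]^{1/4}=1.\tag{19}$$

The data give $1.03\pm0.13$. Dividing out the P-wave factor $q^3$, with $q=0.710,0.716,0.570,0.473$ GeV in the order of Table III, changes this to $1.17\pm0.15$. The shift is 13%, although $q^3$ itself varies by a factor of 3.5. The larger Belle value ${\cal B}(\Sigma'^+\eta)\simeq12\times10^{-3}$ [17] would give about 0.67 in place of 1.03. The relation therefore favors the BESIII value.

For the asymmetries, we obtain

$$\alpha(\Xi'^0K^+)=\tfrac12\alpha(\Sigma'^+\pi^0)+\tfrac32\alpha(\Sigma'^+\eta)-\alpha(\Delta^{++}K^-)=-0.80\pm0.25,\tag{20}$$

in agreement with Table III.

The first relation in Eq. (14) says that the second-order violation of Eq. (18) reappears in $\Xi_c^0$ decays:

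$$\begin{aligned}&\big[\Gamma(\Delta^{++}K^-)+3\Gamma(\Xi'^0K^+)-3\Gamma(\Sigma'^+\pi^0)-3\Gamma(\Sigma'^+\eta)\big]_{\Lambda_c^+}\\&\quad=\big[\Gamma(\Omega^-K^+)+3\Gamma(\Sigma'^+K^-)-3\Gamma(\Xi'^0\pi^0)-3\Gamma(\Xi'^0\eta)\big]_{\Xi_c^0}+\text{third order}.\end{aligned}\tag{21}$$

All eight modes are Cabibbo allowed, and five have been measured.

The other three can be predicted at first order. For $M=K^-,\pi^0,\eta,K^+$, the value of $R$ in Table II changes by the same amount $a_0+g-a_\Lambda$ from $\Lambda_c^+$ to $\Xi_c^0$. Applying this to $\ln\hat\Gamma$ gives

$$\begin{aligned}\frac{{\cal B}(\Xi_c^0\to\Sigma'^+K^-)}{{\cal B}(\Xi_c^0\to\Omega^-K^+)}&=\frac{{\cal B}(\Lambda_c^+\to\Delta^{++}K^-)}{9\,{\cal B}(\Lambda_c^+\to\Xi'^0K^+)},\\ \frac{{\cal B}(\Xi_c^0\to\Xi'^0M^0)}{{\cal B}(\Xi_c^0\to\Omega^-K^+)}&=\frac{{\cal B}(\Lambda_c^+\to\Sigma'^+M^0)}{3\,{\cal B}(\Lambda_c^+\to\Xi'^0K^+)},\qquad M^0=\pi^0,\eta.\end{aligned}\tag{22}$$

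Neither lifetimes nor the absolute $\Xi_c^0$ normalization enter. Table IV shows the results. Its third column uses $q=0.750,0.752,0.612,0.522$ GeV for the four $\Xi_c^0$ modes. The scheme dependence is at most 15%, compared with factors of 1.8 to 4 at leading order. This spread samples the second-order terms but does not bound them.

**Table IV.** Branching ratios relative to $\Xi_c^0\to\Omega^-K^+$. Errors are experimental only.

| channel | Eq. (22) | with $q^3$ divided out | $em$ [8] | $pm$ [8] | Ref. [10] |
|---|---|---|---|---|---|
| $\Sigma'^+K^-$ | $0.33\pm0.06$ | 0.29 | 0.33 | 1.35 | 0.86 |
| $\Xi'^0\pi^0$ | $0.34\pm0.07$ | 0.29 | 0.17 | 0.61 | 0.62 |
| $\Xi'^0\eta$ | $0.38\pm0.08$ | 0.35 | 0.50 | 0.91 | 0.65 |

Table II also bears on the KPW rule. The CA rows contain only $a_\Lambda,a_0,c,p,g$, and these remain free when $H(15)$ is dropped. Apart from arguments about size, CA data therefore cannot distinguish the 15-plet from linear symmetry breaking. The $\kappa_i$ require suppressed modes, such as the isospin tests of Refs. [12,13].

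Ref. [13] uses the listed value $\alpha(\Lambda_c^+\to\Delta^{++}K^-)=+0.55$ as evidence against KPW. However, without symmetry breaking $a_\Lambda=a_+$ for a 15-plet of any size. The $\Lambda_c^+$ and $\Xi_c^+$ decays to $\Delta^{++}K^-$ then have the same asymmetry, and LHCb finds $-0.77\pm0.07$ for the latter [6]. A positive value for $\Lambda_c^+$ thus cannot be explained by the 15-plet alone. This is why we adopt the negative sign, which affects only Eq. (20).

Lastly, the constant $K_S$–$K_L$ asymmetry ${\bf R}\simeq-2\sigma^2$ found in Ref. [8] for $\Xi_c^0\to\Sigma'^0K_{S,L}$ receives a first-order correction, which can be measured. In the same sign convention,

$${\bf R}=-2\sigma^2\,\frac{|R(\Sigma'^0K^0)|}{|R(\Sigma'^0\bar K^0)|},$$

up to relative terms of second order and of order $\sigma^4$. Table II gives $R(\Sigma'^0K^0)+R(\Sigma'^0\bar K^0)=R(\Delta^0\bar K^0)+R(\Xi'^0K^0)$ at first order. To the same accuracy,

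$${\bf R}=-\frac{\sqrt{{\cal B}(\Xi_c^0\to\Delta^0\bar K^0)\,{\cal B}(\Xi_c^0\to\Xi'^0K^0)}}{{\cal B}(\Xi_c^0\to\Sigma'^0\bar K^0)}.\tag{23}$$

## IV. Conclusions

We have extended the one-amplitude description of ${\bf B}_c\to{\bf B}_DM$ to general $SU(3)_F$ breaking with a subleading 15-plet. The amplitudes are complete through second order, and the linear width relations are classified at every order. Eight relations have corrections starting at third order, and only five isospin relations hold beyond that.

The first-order relations (18)–(20) agree with the BESIII and LHCb data. The higher-order ones cannot yet be tested, and the size of their corrections rests on the assumed expansion. Measurements of $\Xi_c^0\to\Sigma'^+K^-$, $\Xi'^0\pi^0$ and $\Xi'^0\eta$ would test both Table IV and Eq. (21).

## References

[1] BESIII Collaboration, JHEP **12**, 033 (2022).

[2] BESIII Collaboration, arXiv:2407.12270.

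[3] BESIII Collaboration, Phys. Rev. D **109**, 052001 (2024).

[4] BESIII Collaboration, Phys. Lett. B **783**, 200 (2018).

[5] LHCb Collaboration, Phys. Rev. D **108**, 012023 (2023).

[6] LHCb Collaboration, arXiv:2508.00492.

[7] M. J. Savage and R. P. Springer, Phys. Rev. D **42**, 1527 (1990); M. J. Savage, Phys. Lett. B **257**, 414 (1991).

[8] C. Q. Geng, C. W. Liu, T. H. Tsai and Y. Yu, Phys. Rev. D **99**, 114022 (2019).

[9] J. G. Körner, Nucl. Phys. B **25**, 282 (1971); J. C. Pati and C. H. Woo, Phys. Rev. D **3**, 2920 (1971).

[10] C. Q. Geng, C. W. Liu and S. L. Liu, arXiv:2501.17237.

[11] Y. K. Hsiao, Q. Yi, S. T. Cai and H. J. Zhao, Eur. Phys. J. C **80**, 1067 (2020).

[12] D. Wang, Phys. Lett. B **858**, 139039 (2024).

[13] D. Wang, Y. X. Lai and F. S. Yu, arXiv:2611.27716.

[14] Y. Grossman and D. J. Robinson, JHEP **04**, 067 (2013); M. Gavrilova, Y. Grossman and S. Schacht, JHEP **08**, 278 (2022).

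[15] M. Gavrilova, Y. Grossman, G. Papiri and S. Schacht, arXiv:2602.22320.

[16] S. J. Wen and D. Wang, arXiv:2610.24975.

[17] Belle Collaboration, Phys. Rev. D **103**, 052005 (2021).
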